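# A short proof of the Park–Park theorem on period integrals of smooth projective hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jae-Suk Park and Jeehoon Park attached to a smooth projective hypersurface a BV algebra that recovers its primitive cohomology, Hodge filtration, polarization and periods. Their proof quotes Griffiths' theorems on rational integrals and the Carlson–Griffiths cup product formula. We give a short proof that uses neither. In a tubular neighborhood whose fibers lie on straight lines, the residue of a rational form is a one-variable residue. Its Hodge level can be read off, and Stokes' theorem computes the cup product. The isomorphism and the equality of filtrations then follow by linear algebra. We also reprove the $L_\infty$-enhancement of the period integral.

## 1. Introduction

This article gives a direct proof of the two main theorems of Park and Park [PP, §1.1]. The first realizes the polarized Hodge structure of a smooth hypersurface on a polynomial BV (Batalin–Vilkovisky) algebra. The second promotes the periods to $L_\infty$-morphisms. The geometric content of the first theorem is imported in [PP] from [Gr] and [CG]. Here it is proved, in subsections 3.4–3.6.

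### 1.1. Main theorems

Let $n,d\ge1$, and let $X\subset\mathbf P^n$ be a smooth hypersurface defined by a form $G(x_0,\dots,x_n)$ of degree $d$. We write $\mathrm d$ for the exterior derivative and put
$$m=n-1,\qquad c=d-n-1,\qquad G_i=\partial G/\partial x_i .$$
The primitive cohomology $\mathbb H\subset H^m(X,\mathbb C)$ is the orthogonal complement of the image of $H^m(\mathbf P^n,\mathbb C)$. Its Hodge filtration, its polarization and its period along an $m$-cycle $\gamma$ are
$$\mathcal F^p=\bigoplus_{j\ge p}\mathbb H^{j,m-j},\qquad \langle w,w'\rangle=(-1)^{m(m-1)/2}\int_Xw\wedge w',\qquad C_{[\gamma]}(w)=\int_\gamma w .$$

**Definition 1.1.** A *BV algebra* is a unital graded commutative algebra with operators $Q$, $\Delta$ and $K=Q+\Delta$ of degree one such that:

1. $K1=0$ and $Q^2=\Delta^2=Q\Delta+\Delta Q=0$;
2. $Q$ is a derivation and $\Delta$ is a differential operator of order two;
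3. the bracket $\ell_2^K(u,u')=K(uu')-K(u)u'-(-1)^{|u|}uK(u')$ is a derivation in each argument, and together with $K$ it defines a differential graded Lie algebra with bracket of degree one.

Let $\mathcal A=\mathbb C[y,x_0,\dots,x_n][\eta_{-1},\eta_0,\dots,\eta_n]$ be the free graded commutative algebra with the following three gradings, where $0\le i\le n$.

| | $y$ | $x_i$ | $\eta_{-1}$ | $\eta_i$ |
|---|---|---|---|---|
| degree | $0$ | $0$ | $-1$ | $-1$ |
| charge | $-d$ | $1$ | $d$ | $-1$ |
| weight | $1$ | $0$ | $0$ | $1$ |

With $x_{-1}=y$ and $S=yG$, put
$$Q=\sum_{i=-1}^n\frac{\partial S}{\partial x_i}\frac{\partial}{\partial\eta_i},\qquad \Delta=\sum_{i=-1}^n\frac{\partial}{\partial x_i}\frac{\partial}{\partial\eta_i},\qquad K=Q+\Delta .$$
Let $F^0\mathcal A=\mathcal A$, and for $p\ge1$ let $F^p\mathcal A$ be the part of weight at most $m-p$. Let $\mathcal A_c$ be the part of charge $c$. Its piece of degree $0$ and weight $k$ is
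$$U_k=\{y^kf:\ f\in\mathbb C[x_0,\dots,x_n]\text{ homogeneous of degree }c+kd\}.$$

Let $\Omega$ be the contraction of $\mathrm dx=\mathrm dx_0\wedge\dots\wedge\mathrm dx_n$ with the Euler vector field. Define holomorphic $n$-forms on $\mathbf P^n\setminus X$ by
$$\alpha(y^kf)=(-1)^kk!\,\frac{f\,\Omega}{G^{k+1}}\qquad(y^kf\in U_k),$$
and let $\alpha$ vanish in all other degrees and charges. This is the value of the Laplace integral $-\big(\int_0^\infty y^kfe^{yG}\mathrm dy\big)\Omega$ used in [PP]. With $\tau(\gamma)$ the tube over $\gamma$, put
$$\mathscr C_\gamma(u)=\frac1{2\pi i}\int_{\tau(\gamma)}\alpha(u).$$

The Grothendieck residue of a polynomial $h(x)$ is
$$\operatorname{Res}h=\frac1{(2\pi i)^{n+1}}\int_{|G_0|=\dots=|G_n|=\varepsilon}\frac{h\,\mathrm dx}{G_0\cdots G_n},$$
where the cycle is oriented by $\mathrm d\arg G_0\wedge\dots\wedge\mathrm d\arg G_n$. For $u\in\mathcal A$, let $\oint u$ be the residue of the coefficient of $y^m$ in the degree zero part of $u$. Put $\langle u,u'\rangle_X=\oint uu'$.

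**Theorem 1.1** (Park–Park). *$(\mathcal A,\cdot,Q,K)$ is a BV algebra, each $F^p\mathcal A$ is a subcomplex, and $\mathscr C_\gamma\circ K=0$ and $\oint\circ\,Q=0$. Moreover:*

*(a) $\mathcal A$ lies in degrees $-(n+2),\dots,0$, and there is a canonical isomorphism $J:H^0_K(\mathcal A)\to\mathbb H$.*

*(b) $Qu=\ell_2^K(yG,u)$ for all $u\in\mathcal A$.*

*(c) $J$ carries the filtration induced by $F^\bullet\mathcal A$ onto the Hodge filtration.*

*(d) The pairing $\langle\cdot,\cdot\rangle_X$ induces the polarization, in the following sense. For $u\in U_a$, let $\bar Ju$ be the component of $Ju$ in $\mathbb H^{m-a,a}$. Then $\bar J$ induces an isomorphism $H^0_Q(\mathcal A_c)\to\mathbb H$, and*
$$\langle\bar Ju,\bar Ju'\rangle=(-1)^{a+1}d\,(2\pi i)^m\,\langle u,u'\rangle_X\qquad(u\in U_a,\ u'\in U_b)\tag{1.1}$$
*for all $a,b\ge0$. If $a+b\le m$, the same identity holds with $J$ in place of $\bar J$. Every class in $\mathbb H^{m-a,a}$ equals $Ju=\bar Ju$ for some $u\in U_a$.*

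*(e) $\mathscr C_\gamma$ induces $C_{[\gamma]}$ under $J$.*

The introduction of [PP] states (d) informally, up to sign. The precise version is in [PP, §4.8], where the charge is $c$, the map is regarded as defined on the $Q$-complex, and a normalizing constant appears. Part (d) is that version, with the sign and constant computed.

The distinction between $J$ and $\bar J$ is necessary, because $\langle\cdot,\cdot\rangle_X$ does not descend to $K$-cohomology. For example, if $d=n+1$, the coboundary $K(y\eta_{-1})=1+yG$ pairs with $y^mh\in U_m$ to give $\operatorname{Res}h$, which can be nonzero.

In the second theorem, $\mathbb H$ and $\mathbb C$ sit in degree zero and have zero brackets. The symbol $\bullet$ denotes composition of $L_\infty$-morphisms.

**Theorem 1.2** (Park–Park). *There is an $L_\infty$-algebra $(\tilde{\mathcal A},\tilde\ell)$, containing $(\mathcal A,K,\ell_2^K)$ and hence non-trivial, with the following properties.*

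*(a) There is an $L_\infty$-quasi-isomorphism $\varphi:\mathbb H\to\tilde{\mathcal A}$.*

*(b) Each $m$-cycle $\gamma$ gives an $L_\infty$-morphism $\phi^{\mathscr C_\gamma}:\tilde{\mathcal A}\to\mathbb C$, which depends only on $[\gamma]$.*

*(c) The composite $\kappa=\phi^{\mathscr C_\gamma}\bullet\varphi$ is given by the explicit formula (3.9). It depends only on the $L_\infty$-homotopy types of its two factors, and $\kappa_1=C_{[\gamma]}$.*

### 1.2. Approach to the proofs and earlier work

In [PP], parts (a) and (c) of Theorem 1.1 are deduced from Theorems 4.2, 4.3 and 8.3 of [Gr], and part (d) from [CG]. The later treatments [KPP] and [PPY] rely on the same results or their generalizations.

The usual proofs of Griffiths' theorem use Bott vanishing and sheaves of forms with poles along $X$; see [Vo, II, Ch. 6] and [Lew, Lecture 9]. Diamond's recent effective version [Di] avoids Deligne's degeneration theorem but still uses Bott vanishing. The formula of [CG] requires a further Čech computation on the cover $\{G_i\ne0\}$.

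We compute the cup product first and deduce the isomorphism from it. There are three steps.

1. Choose a smooth vector field $v$ with $\sum v_iG_i=1$, and take residues along the lines $x+tv(x)$. Each antiholomorphic differential comes with a factor $t$, so a pole of order $k+1$ leaves at most $k$ of them.
2. Multiply two such residues. A binomial identity and Stokes' theorem turn the integral of the product into a Grothendieck residue.
3. On an evident spanning space of $H^0_K(\mathcal A)$, the cup product is now block triangular with invertible blocks. This proves injectivity. Counting dimensions proves surjectivity and the equality of filtrations.

The outside inputs are the textbook facts listed in subsection 3.1. None of them compares the Jacobian ring with the cohomology of $X$. The argument needs no Bott vanishing, logarithmic complex, Čech cochains or spectral sequence.

Several ingredients are borrowed.

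- Residues defined by tubes are due to Leray [Ler]. Griffiths [Gr] bounds the Hodge level by lowering pole orders with smooth forms, and step 1 replaces that induction by a closed formula.
- The field $v$ is the usual Bochner–Martinelli field, a smooth substitute for the local fields $G_i^{-1}\partial/\partial x_i$ of [CG]. Its derivative $\bar\partial v$ is essentially the extrinsic curvature that Candelas [Ca] used to compute Yukawa couplings.
- Lemma 3.2 is Griffiths–Dwork reduction, combined with the charge argument of [PP].
- The description of descendants by conjugation is in Markl [Ma] and Bandiera [Ba]. The enlargement $\tilde{\mathcal A}$ follows [PP], although we do not need to compute the negative cohomology of $\mathcal A$.

Our contribution is the route through formula (3.6) and the three steps above, which we have not seen elsewhere.

### 1.3. Plan of the paper

Section 2 contains the general homotopy algebra. Section 3 treats hypersurfaces, and proves Theorem 1.1 in subsection 3.6 and Theorem 1.2 in subsection 3.7. The appendix fixes the $L_\infty$ conventions.

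## 2. Descendants and their homotopy invariance

In this section $\mathcal B$ is a unital graded commutative $\mathbb C$-algebra with a differential $K$, which need not be a derivation. We also fix a cochain map $\mathscr C:(\mathcal B,K)\to(\mathbb C,0)$.

### 2.1. Descendants by conjugation

Let $E$ be the endomorphism of the coalgebra $S^+\mathcal B$ whose components are the products $E_r(b_1,\dots,b_r)=b_1\cdots b_r$. It is invertible because $E_1=\mathrm{id}$. We use the same letter for the corresponding automorphism of $S^+\mathbb C$. Let $\hat K$ be the coderivation whose only component is $K$, and set
$$\ell^K=E^{-1}\hat KE,\qquad \phi^{\mathscr C}=E^{-1}S^+(\mathscr C)\,E .$$

**Lemma 2.1.** *$\ell^K$ is an $L_\infty$-structure on $\mathcal B$, and $\phi^{\mathscr C}$ is an $L_\infty$-morphism from $(\mathcal B,\ell^K)$ to $(\mathbb C,0)$.*

*Proof.* Conjugate the identities $\hat K^2=0$ and $S^+(\mathscr C)\hat K=0$ by $E$. ∎

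Taking components of $\hat KE=E\ell^K$ and $S^+(\mathscr C)E=E\phi^{\mathscr C}$ gives
$$K(b_1\cdots b_r)=\sum_{\emptyset\ne I\subset\{1,\dots,r\}}\pm\,\ell^K_{|I|}(b_I)\prod_{j\notin I}b_j,\qquad \mathscr C(b_1\cdots b_r)=\sum_\pi\pm\prod_{I\in\pi}\phi^{\mathscr C}_{|I|}(b_I).\tag{2.1}$$
Here $\pi$ runs over the partitions of $\{1,\dots,r\}$, and the signs are Koszul signs. These are the recursions that define the descendants in [PP]. In particular $\ell_1^K=K$ and $\phi^{\mathscr C}_1=\mathscr C$, and $\ell_2^K$ is the bracket of Definition 1.1.

### 2.2. Invariance of the composite

**Proposition 2.2.** *Suppose that $\mathcal B$ lies in degrees $\le0$, and let $W$ be a vector space in degree $0$. Every family $\varphi_r:S^rW\to\mathcal B^0$ is an $L_\infty$-morphism $(W,0)\to(\mathcal B,\ell^K)$. The composite $\phi^{\mathscr C}\bullet\varphi$ is unchanged when either factor is replaced by a homotopic morphism.*

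*Proof.* The equations required of $\varphi$ take values in $\mathcal B^1=0$. Every map $S^r\mathcal B\to\mathbb C$ of degree $-1$ vanishes, so $\phi^{\mathscr C}$ is alone in its homotopy class.

Let $(\varphi^s,\lambda^s)$ be a homotopy, and let $w$ be an element of $W$ with nilpotent coefficients of degree zero. In the notation of the appendix, put $\Gamma=\varphi^s(w)$ and $\Lambda=\lambda^s(w)$. Equation (4.1) says that $\partial_s\Gamma=\ell^K_\Gamma(\Lambda)$. Brackets of copies of $\Gamma$ alone vanish, so (2.1) gives
$$K(e^\Gamma\Lambda)=e^\Gamma\ell^K_\Gamma(\Lambda)=\partial_se^\Gamma,\qquad \mathscr C(e^\Gamma-1)=\exp\big((\phi^{\mathscr C}\bullet\varphi^s)(w)\big)-1 .\tag{2.2}$$
Since $\mathscr CK=0$, the first identity shows that the second expression is independent of $s$. Hence so is $\phi^{\mathscr C}\bullet\varphi^s$. ∎

## 3. Cohomology and periods of a smooth hypersurface

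### 3.1. Notation and classical facts

Let $R=\mathbb C[x_0,\dots,x_n]/(G_0,\dots,G_n)$ be the Jacobian ring, and put $\sigma=(n+1)(d-2)=2c+md$. Since $X$ is smooth, the $G_i$ have no common zero on $\mathbb C^{n+1}\setminus0$. There we define
$$v=\frac{(\overline{G_0},\dots,\overline{G_n})}{\sum_i|G_i|^2},\qquad\text{so that}\qquad\sum_iv_iG_i=1,\qquad v(\lambda x)=\lambda^{1-d}v(x)\quad(\lambda\in\mathbb C^*).$$
Determinants whose columns are vectors of differential forms are expanded with the factors in column order. The notation $[\xi]^r$ means that the column $\xi$ is repeated $r$ times. Put
$$\beta=\det(v,[\bar\partial v]^n),\qquad \mu=\det(x,v,[\bar\partial v]^m).$$

We use three standard facts.

**(H) Hodge theory** [Vo, I, Chs. 6–7]. The space $\mathbb H$ is a Hodge structure polarized by $\langle\cdot,\cdot\rangle$. In particular this pairing is nondegenerate. If a class in $\mathbb H$ is represented by a closed form with at most $k$ antiholomorphic differentials in each term, then it lies in $\mathcal F^{m-k}$.

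**(B) The Betti number.** We have
$$\dim\mathbb H=\frac{(d-1)^{n+1}+(-1)^{n+1}(d-1)}d .$$
Indeed, the Lefschetz hyperplane theorem gives $\chi(X)=n+(-1)^m\dim\mathbb H$. The total Chern class of $X$ is $(1+\mathsf h)^{n+1}/(1+d\,\mathsf h)$, where $\mathsf h$ is the hyperplane class. So Gauss–Bonnet gives $\chi(X)=n+1+((1-d)^{n+1}-1)/d$.

**(R) Point residues** [GH, Ch. 5]. The $G_i$ form a regular sequence, so $R$ has Hilbert series $(1+s+\dots+s^{d-2})^{n+1}$. The functional $\operatorname{Res}$ factors through $R_\sigma$. By local duality, $(f,g)\mapsto\operatorname{Res}(fg)$ is a perfect pairing $R_j\times R_{\sigma-j}\to\mathbb C$. The Bochner–Martinelli expression for the residue is
$$\operatorname{Res}h=\frac{(-1)^{n(n+1)/2}}{(2\pi i)^{n+1}}\int_{|x|=1}h\,\mathrm dx\wedge\beta,\tag{3.1}$$
where the sphere is oriented as the boundary of the ball. If $d=1$, then $R$, $\operatorname{Res}$ and $\beta$ vanish, and these conclusions are trivial.

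### 3.2. The BV algebra

We first check the formal assertions of Theorem 1.1.

**Proposition 3.1.** *$(\mathcal A,\cdot,Q,K)$ is a BV algebra in degrees $-(n+2),\dots,0$, and $Q=\ell_2^K(S,\cdot)$. The operator $K$ preserves the charge and each $F^p\mathcal A$. We have $\oint\circ\,Q=0$, and $\alpha(Ku)$ is exact for every $u$. In particular $\mathscr C_\gamma\circ K=0$.*

*Proof.* There are $n+2$ odd generators, which gives the range of degrees. Each of $Q,\Delta,K$ has the form $\sum T_i\,\partial/\partial\eta_i$ with commuting operators $T_i$ on $\mathcal A^0$. For $K$ they are $T_i=e^{-S}\partial_{x_i}e^S$. So all three square to zero and kill $1$, and $Q\Delta+\Delta Q=0$. Visibly $Q$ is a derivation and $\Delta$ has order two.

The Leibniz rule gives
$$\ell^K_2(u,u')=\sum_{i=-1}^n\Big(\frac{\partial u}{\partial\eta_i}\frac{\partial u'}{\partial x_i}+(-1)^{|u|}\frac{\partial u}{\partial x_i}\frac{\partial u'}{\partial\eta_i}\Big).$$
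This is a derivation in each argument, and $\ell_2^K(S,\cdot)=Q$. The Leibniz rule also expands $K(b_1\cdots b_r)$ into exactly the terms of (2.1) with $|I|\le2$. Hence $\ell_r^K=0$ for $r\ge3$, and Lemma 2.1 gives the differential graded Lie axioms.

Both $Q$ and $\Delta$ preserve the charge. The weight is preserved by $Q$ and lowered by $\Delta$. By Euler's identity, all coefficients in $y$ of an element of $Q\mathcal A^{-1}=(G,yG_0,\dots,yG_n)$ lie in the Jacobian ideal. Thus $\oint\circ\,Q=0$.

The space $K\mathcal A^{-1}$ is spanned by the elements
$$K(y^kf\eta_{-1})=y^kGf+ky^{k-1}f,\tag{3.2}$$
$$K(y^kf\eta_i)=y^{k+1}G_if+y^k\partial_{x_i}f\qquad(0\le i\le n).\tag{3.3}$$
Only those of charge $c$ matter for $\alpha$. In (3.2) the images of the two terms cancel if $k\ge1$. If $k=0$, then $f$ has degree $c-d<0$ and is zero.

The image of (3.3) is $(-1)^kk!\,(\partial_{x_i}g)\,\Omega$, where $g=f/G^{k+1}$ has degree $-n$. Let $\xi$ be the contraction of $g\,\mathrm dx$ with $\partial_{x_i}$, and let $\iota$ denote contraction with the Euler field. The form $\xi$ is invariant under scaling. So $\iota\xi$ descends to $\mathbf P^n\setminus X$, and Cartan's formula gives $(\partial_{x_i}g)\Omega=\iota\,\mathrm d\xi=-\mathrm d\,\iota\xi$. ∎

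### 3.3. A spanning space for the zeroth cohomology

Choose a subspace $V_k\subset U_k$ that maps isomorphically onto $R_{c+kd}$ under $y^kf\mapsto f$, and put $V=\bigoplus_kV_k$. By (R), $V_k=0$ for $k>m$, and $\langle\cdot,\cdot\rangle_X$ pairs $V_k$ perfectly with $V_{m-k}$.

**Lemma 3.2.** *The map $V\to H_K^0(\mathcal A)$ is surjective, and $\dim V=\dim\mathbb H$.*

*Proof.* If $u\in\mathcal A^0$ has charge $q$, Euler's identity gives
$$K\Big(u\cdot\big(\textstyle\sum_{i=0}^nx_i\eta_i-d\cdot y\eta_{-1}\big)\Big)=(q-c)\,u .$$
So the $U_k$ span $H_K^0(\mathcal A)$. By (3.3), $U_k\subset V_k+U_{k-1}+K\mathcal A^{-1}$ for $k\ge1$. Also $U_0=V_0$, since $c<d-1$. Surjectivity follows by induction on $k$.

Since $c-d<0$, we have $V\cong\bigoplus_{j\equiv c\ (d)}R_j$. Its dimension is the sum of the coefficients of $(s+\dots+s^{d-1})^{n+1}$ in degrees divisible by $d$. This polynomial equals $(d-1)^{n+1}$ at $s=1$, and $(-1)^{n+1}$ at the other $d$-th roots of unity. The average of these values is the number in (B). ∎

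### 3.4. Residues along straight lines

We now construct $J$ on the level of differential forms. Consider the pairs $(x,t)$ with $x\ne0$, $G(x)=0$ and $t\in\mathbb C$, modulo $(x,t)\sim(\lambda x,\lambda^dt)$. They form a line bundle over $X$. By the homogeneity of $v$, the map
$$(x,t)\longmapsto[x+tv(x)]\in\mathbf P^n$$
is well defined near the zero section. It is the identity on $X$, and
$$G(x+tv)=t+O(t^2).\tag{3.4}$$
So for small $\varepsilon$ it identifies the disc bundle $|t|\le\varepsilon|x|^d$ with a tubular neighborhood $T_\varepsilon$ of $X$. Let $p:T_\varepsilon\to X$ be the projection. The tube $\tau(\gamma)$ is the part of $\partial T_\varepsilon$ over $\gamma$, oriented with the circle first.

For $u\in\mathcal A^0$, let $\rho(u)$ be the integral of $\alpha(u)/2\pi i$ over the fibers of $\partial T_\varepsilon\to X$. Fiber integration commutes with $\mathrm d$ up to sign, so $\rho(u)$ is a closed smooth $m$-form on $X$. Let $Ju$ be its class. By Fubini's theorem,
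$$\int_\gamma Ju=\mathscr C_\gamma(u)\qquad\text{for every $m$-cycle }\gamma.\tag{3.5}$$
This identity characterizes $J$. Hence $J$ is canonical and is the map of [PP]. By Proposition 3.1 it vanishes on $K\mathcal A^{-1}$.

The class $Ju$ is primitive. Indeed, a closed $m$-form $\xi$ on $\mathbf P^n$ is cohomologous on $T_\varepsilon$ to $p^*(\xi|_X)$. Therefore
$$2\pi i\int_X\rho(u)\wedge\xi=\int_{\partial T_\varepsilon}\alpha(u)\wedge\xi=0,$$
by Stokes' theorem on the complement of $T_\varepsilon$. We have obtained a map $J:H_K^0(\mathcal A)\to\mathbb H$.

To compute $\rho$, take local holomorphic coordinates $z_1,\dots,z_m$ on $X$ and a holomorphic lift $x=x(z)$ to $\mathbb C^{n+1}\setminus0$. Put $e_j=\partial x/\partial z_j$. The vectors $x,e_1,\dots,e_m$ are a basis of the hyperplane $\ker\mathrm dG$, and $v$ is transverse to it. Put
$$\delta=\det(x,v,e_1,\dots,e_m),\qquad \mathrm dv\equiv\sum_j\vartheta_je_j\pmod{x,\,v}.$$
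Let $\theta_j$ be the $(0,1)$-part of the $1$-form $\vartheta_j$. Define forms $\omega_k$ of type $(m-k,k)$ by
$$\bigwedge_{j=1}^m(\mathrm dz_j+t\theta_j)=\sum_kt^k\omega_k .$$

**Proposition 3.3.** *For $y^kf\in U_k$ we have*
$$\rho(y^kf)=(-1)^kk!\ \operatorname*{res}_{t=0}\ \frac{f(x+tv)}{G(x+tv)^{k+1}}\ \delta\bigwedge_{j=1}^m(\mathrm dz_j+t\vartheta_j).\tag{3.6}$$
*Each term has at most $k$ antiholomorphic differentials, and the part with exactly $k$ is $(-1)^kk!\,f(x)\,\delta\,\omega_k$. In particular $J(U_k)\subset\mathcal F^{m-k}$.*

*Proof.* At a point $x'$, the form $\Omega$ sends vectors $\xi_1,\dots,\xi_n$ to $\det(x',\xi_1,\dots,\xi_n)$. For $x'=x+tv$ we have $\partial x'/\partial t=v$ and $\det(x',v,\dots)=\det(x,v,\dots)$. Modulo $x$ and $v$, the differential of $x'$ is $\sum_j(\mathrm dz_j+t\vartheta_j)e_j$. So the pullback of $\Omega$ is
$$\delta\,\mathrm dt\wedge\bigwedge_j(\mathrm dz_j+t\vartheta_j)+(\text{terms containing neither }\mathrm dt\text{ nor }\mathrm d\bar t).$$
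The pullback of $\alpha(y^kf)$ is therefore meromorphic in $t$, and Cauchy's theorem on each fiber gives (3.6).

By (3.4), the fraction in (3.6) is $t^{-k-1}(f(x)+O(t))$. A term of the wedge product with $l$ antiholomorphic differentials is divisible by $t^l$. It contributes nothing if $l>k$. For $l=k$, only $t^k\omega_k$ contributes. The last assertion follows from (H). ∎

### 3.5. The cup product

**Proposition 3.4.** *If $u\in U_a$, $u'\in U_b$ and $a+b\le m$, then*
$$\langle Ju,Ju'\rangle=(-1)^{a+1}d\,(2\pi i)^m\langle u,u'\rangle_X .$$

*Proof.* If $a+b<m$, then $\rho(u)\wedge\rho(u')=0$ by type, and the right side is zero by definition. So let $a+b=m$. Write $u=y^af$ and $u'=y^bg$, and put $h=fg$. This polynomial has degree $\sigma$.

*The product on $X$.* Write $\mathrm dz=\bigwedge_j\mathrm dz_j$ and $\theta=\bigwedge_j\theta_j$. Subtracting each factor of the first product below from the matching factor of the second gives
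$$\bigwedge_j(\mathrm dz_j+s\theta_j)\wedge\bigwedge_j(\mathrm dz_j+t\theta_j)=(t-s)^m\,\mathrm dz\wedge\theta .$$
Hence $\omega_a\wedge\omega_b=(-1)^a\binom ma\mathrm dz\wedge\theta$. On $X$ we have $\mu=m!\,\delta\,\theta$. So Proposition 3.3 yields
$$\rho(u)\wedge\rho(u')=(-1)^ma!\,b!\,h\,\delta^2\,\omega_a\wedge\omega_b=(-1)^b\,h\,\delta\,\mathrm dz\wedge\mu .\tag{3.7}$$

*From $X$ to $\mathbf P^n$.* Evaluate $h,G,\Omega,\mu,\beta$ on a local holomorphic lift of $\mathbf P^n$. If the lift is multiplied by a holomorphic unit $\lambda$, they are multiplied by $\lambda$ to the respective powers
$$\sigma,\qquad d,\qquad n+1,\qquad 1+n(1-d),\qquad (n+1)(1-d).$$
So $h\,\Omega\wedge\beta$ is a smooth form on $\mathbf P^n$, and $\psi=h\,\Omega\wedge\mu/G$ is a form of type $(n,n-1)$ on $\mathbf P^n\setminus X$.

The columns $x-d\cdot Gv$ and $\bar\partial v$ take values in the $n$-dimensional space $\ker\mathrm dG$. For the first this is Euler's identity, and for the second it follows from $\sum v_iG_i=1$. Any determinant of $n+1$ such columns vanishes. Therefore
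$$\bar\partial\mu=\det(x,[\bar\partial v]^n)=d\cdot G\,\beta,\qquad\text{and so}\qquad \mathrm d\psi=\bar\partial\psi=(-1)^nd\cdot h\,\Omega\wedge\beta .$$

Near a point of $X$, the function $G$ is a coordinate and $\Omega=\mathrm dG\wedge\omega$ with $\omega$ holomorphic. Evaluating on $v,e_1,\dots,e_m$ shows that $\omega|_X=\delta\,\mathrm dz$. Thus $\psi=\frac{\mathrm dG}G\wedge h\,\omega\wedge\mu$, where $h\,\omega\wedge\mu$ is smooth across $X$. Stokes' theorem on the complement of $T_\varepsilon$ gives
$$(-1)^nd\int_{\mathbf P^n}h\,\Omega\wedge\beta=-\lim_{\varepsilon\to0}\int_{\partial T_\varepsilon}\psi=-2\pi i\int_Xh\,\delta\,\mathrm dz\wedge\mu .\tag{3.8}$$

*From $\mathbf P^n$ to the residue.* Write a point of $\mathbb C^{n+1}\setminus0$ as $\lambda$ times a local holomorphic lift. Then $h\,\mathrm dx\wedge\beta=\frac{\mathrm d\lambda}\lambda\wedge h\,\Omega\wedge\beta$. Integrating (3.1) over the circles of the Hopf fibration gives
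$$\int_{\mathbf P^n}h\,\Omega\wedge\beta=(-1)^{n(n+1)/2}(2\pi i)^n\operatorname{Res}h .$$
Combining this with (3.7) and (3.8), we get
$$\int_X\rho(u)\wedge\rho(u')=(-1)^{b+1+m(m+1)/2}\,d\,(2\pi i)^m\operatorname{Res}h .$$
After multiplication by $(-1)^{m(m-1)/2}$, the sign becomes $(-1)^{b+1+m}=(-1)^{a+1}$. ∎

*Example.* For $G=x_0x_1$, the form $\Omega/G$ has residues $1$ and $-1$ at the two points of $X$, so $\langle J1,J1\rangle=2$. Here $\operatorname{Res}1=-1$, and the formula gives $(-1)\cdot2\cdot(-1)=2$.

### 3.6. Proof of Theorem 1.1

The opening assertions, the range of degrees and part (b) are in Proposition 3.1. Part (e) is (3.5).

**(a)** Let $u=u_0+\dots+u_a$ with $u_k\in V_k$ and $u_a\ne0$. Choose $u'\in V_{m-a}$ with $\langle u_a,u'\rangle_X\ne0$. Proposition 3.4 gives
$$\langle Ju,Ju'\rangle=\langle Ju_a,Ju'\rangle\ne0 .$$
So the composite $V\to H^0_K(\mathcal A)\to\mathbb H$ is injective. By Lemma 3.2, the composite is bijective and its first arrow is surjective. Hence both arrows are isomorphisms.

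**(c)** Let $0\le k\le m$, and write $V_{\le k}$ and $U_{\le k}$ for the sums over weights at most $k$. By Proposition 3.3,
$$J(V_{\le k})\subset J(U_{\le k})\subset\mathcal F^{m-k}.$$
By type, $\mathcal F^{m-k}$ is orthogonal to $\mathcal F^{k+1}$, which contains $J(V_{\le m-k-1})$. The pairing is nondegenerate and $\dim V_j=\dim V_{m-j}$. Therefore
$$\dim\mathcal F^{m-k}\le\dim V-\dim V_{\le m-k-1}=\dim V_{\le k},$$
and both inclusions are equalities. Since $J$ kills all charges other than $c$, this proves (c) for $1\le p\le m$. The case $p=0$ is (a), and both filtrations vanish for $p>m$.

**(d)** The identity for $J$ is Proposition 3.4. If $a+b=m$, then $\langle\bar Ju,\bar Ju'\rangle=\langle Ju,Ju'\rangle$ by type. If $a+b\ne m$, both sides of (1.1) vanish. This proves (1.1).

The space $U_k\cap Q\mathcal A^{-1}$ consists of the $y^kf$ with $f$ in the Jacobian ideal, and is zero for $k=0$. Hence $H_Q^0(\mathcal A_c)\cong V$. By (3.3), $J$ maps $U_k\cap Q\mathcal A^{-1}$ into $J(U_{k-1})\subset\mathcal F^{m-k+1}$, so $\bar J$ kills it. The equalities $J(V_{\le k})=\mathcal F^{m-k}$ show that $\bar J$ maps $V_k$ isomorphically onto $\mathbb H^{m-k,k}$.

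Finally, (3.2) gives $J(U_{k-1})\subset J(U_k)$. So $J(U_a)=\mathcal F^{m-a}$, which contains $\mathbb H^{m-a,a}$. ∎

In particular, the argument reproves Griffiths' isomorphisms $R_{c+kd}\cong\mathbb H^{m-k,k}$ and the Carlson–Griffiths formula.

### 3.7. Proof of Theorem 1.2

Choose a graded space $N$ of cocycles that maps isomorphically onto $\bigoplus_{j<0}H^j_K(\mathcal A)$. Let $\tilde{\mathcal A}=\mathcal A\oplus N[1]$. For homogeneous $\nu\in N$, write $\zeta_\nu$ for the corresponding element of $N[1]$, which has degree $|\nu|-1$. Extend the product and the differential by
$$\zeta_\nu\zeta_{\nu'}=0,\qquad u\,\zeta_\nu=\zeta_\nu u=u(0)\,\zeta_\nu,\qquad\tilde K\zeta_\nu=\nu,$$
where $u(0)$ is the constant term of $u\in\mathcal A$.

Then $\tilde{\mathcal A}$ is a unital graded commutative algebra in degrees $\le0$. As a complex it is the cone of $N\to\mathcal A$, so its only cohomology is $H^0_K(\mathcal A)\cong\mathbb H$. Put $\tilde\ell=\ell^{\tilde K}$. By (2.1) this structure restricts to $\ell^K$ on $\mathcal A$. It is non-trivial, since $\tilde\ell_2(\eta_0,x_0)=1$.

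**(a)** Let $\varphi_1:\mathbb H\to V$ be the inverse of $J|_V$, and let $\varphi_r=0$ for $r\ge2$. This is an $L_\infty$-morphism by Proposition 2.2. It is a quasi-isomorphism by Theorem 1.1(a).

**(b)** Extend $\mathscr C_\gamma$ by zero on $N[1]$. It remains a cochain map, so Lemma 2.1 gives $\phi^{\mathscr C_\gamma}$. By (3.5), this morphism depends only on $[\gamma]$.

**(c)** Homotopy invariance is Proposition 2.2. Taking the logarithm in the second identity of (2.2) and extracting multilinear terms gives
$$\kappa_r(w_1,\dots,w_r)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\mathscr C_\gamma\Big(\prod_{j\in I}\varphi_1(w_j)\Big),\tag{3.9}$$
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. By (3.5), $\kappa_1=\mathscr C_\gamma\circ\varphi_1=C_{[\gamma]}$. ∎

## 4. Appendix: conventions on $L_\infty$-algebras

For a graded vector space $W$, let $S^+W=\bigoplus_{r\ge1}S^rW$, with the unshuffle coproduct. Coderivations of $S^+W$ correspond bijectively to families of components $S^rW\to W$. Likewise, coalgebra maps $S^+W\to S^+W'$ correspond to families $S^rW\to W'$ of degree zero.

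An *$L_\infty$-structure* is a coderivation $\ell$ of degree one with $\ell^2=0$. An *$L_\infty$-morphism* is a coalgebra map that intertwines the coderivations. It is a *quasi-isomorphism* if its first component is one. In components, these are the partition formulas of [PP, §5.2]. As for the objects constructed in [PP, §4.9], we impose no unit conditions and allow infinitely many nonzero brackets.

Let $f=(f_r)$ be a family of components. Let $\Gamma$ be an element of degree zero with coefficients in the maximal ideal of a graded Artinian local algebra. Put
$$f(\Gamma)=\sum_{r\ge1}\frac{f_r(\Gamma,\dots,\Gamma)}{r!},\qquad f_\Gamma(\Lambda)=\sum_{r\ge0}\frac{f_{r+1}(\Gamma,\dots,\Gamma,\Lambda)}{r!}.$$
Composition satisfies $(\phi\bullet\varphi)(\Gamma)=\phi(\varphi(\Gamma))$.

As in [PP], a *homotopy* between morphisms $\varphi^0,\varphi^1:(W,\ell)\to(W',\ell')$ consists of morphisms $\varphi^s$ and maps $\lambda^s_r:S^rW\to W'$ of degree $-1$, polynomial in $s$, such that
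$$\partial_s\varphi^s(\Gamma)=\ell'_{\varphi^s(\Gamma)}\big(\lambda^s(\Gamma)\big)+\lambda^s_\Gamma\big(\ell(\Gamma)\big).\tag{4.1}$$

## References

[Ba] R. Bandiera, *Cumulants, Koszul brackets and homological perturbation theory for commutative $BV_\infty$ and $IBL_\infty$ algebras*, arXiv:2012.14812.

[Ca] P. Candelas, *Yukawa couplings between (2,1)-forms*, Nuclear Phys. B 298 (1988), 458–492.

[CG] J. Carlson and P. Griffiths, *Infinitesimal variations of Hodge structure and the global Torelli problem*, in Journées de géométrie algébrique d'Angers 1979, Sijthoff and Noordhoff, 1980, 51–76.

[Di] B. E. Diamond, *Hodge structures in sextic fourfolds equipped with an involution*, arXiv:2603.29157.

[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[Gr] P. Griffiths, *On the periods of certain rational integrals I, II*, Ann. of Math. 90 (1969), 460–541.

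[KPP] Y. Kim, Jeehoon Park and Junyeong Park, *Polynomial realizations of period matrices of projective smooth complete intersections and their deformation*, arXiv:2101.03488.

[Ler] J. Leray, *Le calcul différentiel et intégral sur une variété analytique complexe*, Bull. Soc. Math. France 87 (1959), 81–180.

[Lew] J. D. Lewis, *A Survey of the Hodge Conjecture*, 2nd ed., Amer. Math. Soc., 1999.

[Ma] M. Markl, *On the origin of higher braces and higher-order derivations*, arXiv:1309.7744.

[PP] Jae-Suk Park and Jeehoon Park, *Enhanced homotopy theory for period integrals of smooth projective hypersurfaces*, Commun. Number Theory Phys. 10 (2016), 235–337; arXiv:1310.6710.

[PPY] Jeehoon Park, Junyeong Park and P. Yoo, *Algebraic description of complex conjugation on cohomology of a smooth projective hypersurface*, arXiv:2402.14546.

[Vo] C. Voisin, *Hodge Theory and Complex Algebraic Geometry I, II*, Cambridge Univ. Press, 2002, 2003.
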